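\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Long tight cycles]{Long tight cycles in $k$-uniform hypergraphs: edge density and vertex degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi_k(\alpha)$ be the largest limiting edge density of $n$-vertex $k$-uniform hypergraphs with no tight cycle longer than $\alpha n$. Allen, B\"ottcher, Cooley and Mycroft proved that $\pi_k(\alpha)\le\alpha$, which extends the Erd\H{o}s--Gallai theorem. We show that for $k\ge3$ and small $\alpha$ this bound is not attained, and that the construction suggested by the Matching Conjecture of Erd\H{o}s is not extremal either. For $3$-uniform hypergraphs our bounds meet in the second term: $\pi_3(\alpha)=\alpha-\frac29\alpha^2+O(\alpha^3)$. We also prove a Dirac-type theorem. For small $\alpha$, relative minimum vertex degree $\alpha-\frac29\alpha^2+o(1)$ forces a tight cycle longer than $\alpha n$ in a $3$-uniform hypergraph. This is the exact asymptotic threshold whenever $3/(2\alpha)$ is an odd integer, as shown by a construction based on regular tournaments.
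\end{abstract}

\maketitle
\noindent{\bf Keywords:} Hypergraph; Tight cycle; Erd\H{o}s--Gallai theorem; Fractional matching; Hypergraph regularity method.

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a vertex set $V$ and a family of $k$-subsets of $V$, called edges. We write $e(H)$ for the number of edges and $\delta_1(H)$ for the minimum number of edges containing a vertex. If $|V|=n$, the \emph{density} of $H$ is $e(H)/\binom nk$. A \emph{matching} is a set of disjoint edges. Erd\H{o}s and Gallai \cite{EG} determined how many edges force a large matching in a graph, and how many force a long cycle. The hypergraph form of their first theorem is the following conjecture.

\begin{conj}[Erd\H{o}s \cite{Er}]\label{conj:emc}
If $n\ge k(s+1)-1$ and an $n$-vertex $k$-graph $H$ has no matching of size $s+1$, then
\[
e(H)\le\max\left\{\binom{k(s+1)-1}{k},\ \binom nk-\binom{n-s}{k}\right\}.
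\]
\end{conj}

Frankl \cite{Fr} proved this for $n\ge(2s+1)k-s$. Very recently Chi, Sun and Wang \cite{CSW} proved it for every fixed $k$ and all large $s$. When $s/n$ is small, the extremal $k$-graph consists of all $k$-sets meeting a fixed set, and we call this the \emph{cover construction}. Gan, Han, Sun and Wang \cite{GHSW}, motivated by Hamilton cycle problems, replaced the single edge by two intersecting edges. For two triples sharing a pair they showed that the cover construction is still asymptotically extremal up to $n/7$ disjoint copies. Han, Sun and Wang \cite{HSW} then treated the remaining range.

This paper concerns the hypergraph form of the second theorem of Erd\H{o}s and Gallai. Here the cover construction turns out not to be extremal.

\subsection{Long tight cycles}
A \emph{tight cycle} of length $L>k$ has $L$ cyclically ordered vertices, and its edges are the sets of $k$ consecutive vertices. For $0<\alpha\le1$, let $\pi_k(\alpha)$ be the limit superior, as $n\to\infty$, of the largest density of an $n$-vertex $k$-graph with no tight cycle longer than $\alpha n$. For graphs we have $\pi_2(\alpha)\le\alpha$ by \cite{EG}, and disjoint cliques give equality when $1/\alpha$ is an integer. The corresponding question for tight paths was studied by Gy\H{o}ri, Katona and Lemons \cite{GKL}. For cycles of linear length the following bound is known.

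\begin{thm}[Allen, B\"ottcher, Cooley and Mycroft \cite{ABCM}]\label{thm:abcm}
For all $k\ge3$ and $0<\alpha\le1$ we have $\pi_k(\alpha)\le\alpha$.
\end{thm}

The cover construction on a set of size $\lfloor\alpha n/k\rfloor$ gives
\begin{equation}\label{eq:cover}
\pi_k(\alpha)\ge1-\Big(1-\frac\alpha k\Big)^k=\alpha-\frac{k-1}{2k}\alpha^2+O(\alpha^3).
\end{equation}
Problems of this type are closely tied to Hamiltonicity. Lang and Sanhueza-Matamala \cite{LS} reduced Dirac-type problems for tight Hamilton cycles to an Erd\H{o}s--Gallai problem for link hypergraphs. The main lemmas of Lang, Schacht and Volec \cite{LSV}, proved for that purpose, give the value $\pi_3(3/4)=5/8$. See also the recent work \cite{LWZZ} on large tight components.

Our first result shows that for small $\alpha$ the truth lies strictly between Theorem~\ref{thm:abcm} and \eqref{eq:cover}. For $3$-graphs it determines the second term.

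\begin{thm}\label{thm:density}
For every $k\ge3$ there is $C>0$ such that, for all $0<\alpha\le1$,
\[
\alpha-\frac{k-1}{3k}\alpha^2-C\alpha^3\le\pi_k(\alpha)\le\alpha-\frac{2}{3k}\alpha^2+C\alpha^3 .
\]
In particular, $\pi_3(\alpha)=\alpha-\frac29\alpha^2+O(\alpha^3)$.
\end{thm}

\subsection{Minimum vertex degree}
Dirac \cite{Di} proved that a graph of minimum degree $\delta\ge2$ has a cycle of length at least $\delta+1$. He also proved that minimum degree $n/2$ forces a Hamilton cycle. For $3$-graphs, the asymptotic vertex degree threshold for a tight Hamilton cycle is $5/9$, by a theorem of Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi \cite{RRRSS}. We prove an analogue of the first statement. Let $h(\alpha)$ be the limit superior of the largest value of $\delta_1(H)/\binom{n-1}2$ over all $n$-vertex $3$-graphs $H$ with no tight cycle longer than $\alpha n$.

\begin{thm}\label{thm:degree}
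There is $\alpha_0>0$ such that, for all $0<\alpha\le\alpha_0$,
\[
h(\alpha)\le\alpha-\frac29\alpha^2 .
\]
Equality holds if moreover $3/(2\alpha)$ is an odd integer.
\end{thm}

The upper bounds come from two statements about fractional matchings. Join two edges of a $k$-graph if they share $k-1$ vertices. The connected components of the resulting graph are the \emph{tight components}. A \emph{fractional matching} gives nonnegative weights to the edges so that each vertex receives total weight at most $1$, and its \emph{size} is the sum of the weights. Call a $k$-graph \emph{$s$-bounded} if no tight component has a fractional matching of size greater than $s$. Here $s>0$ is any real number.

\begin{thm}\label{thm:frac}
For every $k\ge3$ there is $C>0$ such that every $s$-bounded $k$-graph $H$ on $n\ge k$ vertices satisfies
\[
e(H)\le\frac{s}{k-1}\binom n{k-2}\Big(n-\frac23s+\frac{Cs^2}{n}\Big).
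\]
\end{thm}

\begin{thm}\label{thm:fracdeg}
There is $v_0$ such that every $s$-bounded $3$-graph $H$ on $n\ge v_0s$ vertices satisfies
\[
\delta_1(H)\le\frac32sn-s^2 .
\]
\end{thm}

The leading term in Theorem~\ref{thm:frac} is a fractional form of Frankl's shadow inequality \cite{Fr}, on which Theorem~\ref{thm:abcm} rests. That inequality is essentially sharp for a clique on $ks$ vertices. So the second term cannot be obtained by looking at one tight component at a time. We must also use that the $(k-1)$-sets cannot be packed efficiently by such cliques when $s$ is linear in $n$. Our argument for this is modelled on Fisher's inequality for designs \cite{Fi}.

The lower bounds are given by the following constructions. With two blocks, the first is a construction of Han and Zhao \cite{HZ}.

\begin{prop}\label{prop:lower}
\leavevmode
\begin{enumerate}
\item[(i)] For every $k\ge3$ we have $\pi_k(\alpha)\ge\alpha-\frac{k-1}{3k}\alpha^2-O(\alpha^3)$.
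\item[(ii)] If $m\ge3$ is odd and $\alpha=3/(2m)$, then $h(\alpha)\ge\alpha-\frac29\alpha^2$.
\end{enumerate}
\end{prop}

\begin{proof}
We use one observation in both parts. Suppose that every edge of a tight cycle of length $L$ has at least two vertices in a set $Y$. Each vertex lies in $k$ edges of the cycle, so $2L\le k|Y|$.

(i) Let $y=2\alpha/k$. Split the vertices into blocks $Y_1,Y_2,\dots$ of size $\lfloor yn\rfloor$, the last one possibly smaller. Let a $k$-set be an edge if the first block that it meets contains at least two of its vertices. Deleting one vertex from an edge does not change its first block. Hence all edges of a tight cycle have the same first block, and the cycle has length at most $\alpha n$.

For $1\le i\le m:=\lfloor1/y\rfloor$, put $u_i=1-iy$. The edges with first block $Y_i$ have limiting density
\[
(u_i+y)^k-u_i^k-kyu_i^{k-1}=\binom k2y^2u_i^{k-2}+\binom k3y^3u_i^{k-3}+O(y^4)=\psi(u_i+y)-\psi(u_i)+O(y^4),
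\]
where $\psi(u)=\frac k2yu^{k-1}-\frac{k(k-1)}{12}y^2u^{k-2}$. The sum over $i$ telescopes, and $\psi(u_m)=O(y^3)$ because $u_m<y$. So the limiting density is at least $\psi(1)-O(y^3)=\alpha-\frac{k-1}{3k}\alpha^2-O(\alpha^3)$.

(ii) Let $m\mid n$. Take blocks $Y_1,\dots,Y_m$ of size $n/m$ and a regular tournament on $[m]$. The edges of \emph{type $i$} are the triples inside $Y_i$, together with the triples having two vertices in $Y_i$ and one in a block $Y_j$ with $i\to j$. Any two vertices of an edge determine its type. Hence all edges of a tight cycle have the same type, and its length is at most $3n/(2m)=\alpha n$. The relative degree of every vertex tends to
\[
\frac1{m^2}\Big(1+2\cdot\frac{m-1}2+\frac{m-1}2\Big)=\frac{3}{2m}-\frac1{2m^2}=\alpha-\frac29\alpha^2. \qedhere
\]
\end{proof}

Our results fall short of determining $\pi_k$. For $k\ge4$ the coefficients of $\alpha^2$ in Theorem~\ref{thm:density} do not match, and for $k=3$ the term of order $\alpha^3$ is left open. For $k=3$, the last block in construction (i) spans a clique and may be given size $\alpha n$. This shows that the following bound would be attained whenever $3/\alpha$ is an odd integer.

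\begin{conj}
For all $0<\alpha\le1$ we have $\pi_3(\alpha)\le\alpha-\frac29\alpha^2+\frac29\alpha^3$.
\end{conj}

In Section~\ref{sec:reg} we derive Theorems~\ref{thm:density} and~\ref{thm:degree} from their fractional versions by the regularity method. Section~\ref{sec:loss} introduces the loss of a $(k-2)$-set and describes the links of small loss. Theorems~\ref{thm:frac} and~\ref{thm:fracdeg} are proved in Sections~\ref{sec:frac} and~\ref{sec:fracdeg}.

\section{Proofs of Theorems~\ref{thm:density} and~\ref{thm:degree}}\label{sec:reg}

\subsection{The hypergraph regularity method}
The idea of finding long cycles through connected matchings in a reduced graph is due to {\L}uczak \cite{Lu}. We use the hypergraph version from \cite{ABCM}. The next statement combines the Regular Slice Lemma and the Cycle Embedding Lemma of that paper, with $R$ the reduced $k$-graph of a regular slice.

\begin{lemma}[\cite{ABCM}]\label{lem:reg}
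Let $k\ge3$ and $\eps>0$, and let $n$ be sufficiently large. For every $n$-vertex $k$-graph $G$ there is a $k$-graph $R$ on $t\ge1/\eps$ vertices with the following properties.
\begin{enumerate}
\item The density of $R$ is at least the density of $G$ minus $\eps$.
\item All but at most $\eps t$ vertices of $R$ have degree at least $\big(\delta_1(G)/\binom{n-1}{k-1}-\eps\big)\binom{t-1}{k-1}$.
\item If a tight component of $R$ has a fractional matching of size $\mu$, then $G$ has a tight cycle of length $L$ for every multiple $L$ of $k$ with $k<L\le(1-\eps)k\mu n/t$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:density}}
The lower bound is Proposition~\ref{prop:lower}(i). Take $C$ from Theorem~\ref{thm:frac} and put $\phi(x)=x-\frac2{3k}x^2+\frac{C}{k^2}x^3$. Given $\eta>0$, choose $\alpha'>\alpha$ with $\phi(\alpha')<\phi(\alpha)+\eta/2$. Then choose $\eps$ sufficiently small and $n$ sufficiently large.

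Let $G$ be an $n$-vertex $k$-graph of density at least $\phi(\alpha)+\eta$, and let $R$ be given by Lemma~\ref{lem:reg}. Then $R$ has density at least $\phi(\alpha')+\eta/4$. For $t$ vertices and $s=\alpha't/k$, the bound in Theorem~\ref{thm:frac} equals
\[
\phi(\alpha')\frac{t^2}{k(k-1)}\binom t{k-2}=\big(\phi(\alpha')+O(\eps)\big)\binom tk .
\]
So $R$ is not $s$-bounded. By Lemma~\ref{lem:reg}(3), $G$ has a tight cycle of length at least $(1-\eps)\alpha'n-k>\alpha n$. Hence $\pi_k(\alpha)\le\phi(\alpha)$. \qed

\subsection{Proof of Theorem~\ref{thm:degree}}
Take $v_0\ge1$ from Theorem~\ref{thm:fracdeg}, let $\alpha_0=1/v_0$, and put $\phi(x)=x-\frac29x^2$. Given $\alpha\le\alpha_0$ and $\eta>0$, choose $\alpha'\in(\alpha,2\alpha)$ with $\phi(\alpha')<\phi(\alpha)+\eta/2$. Then choose $\eps$ sufficiently small and $n$ sufficiently large.

Let $G$ be an $n$-vertex $3$-graph with $\delta_1(G)\ge(\phi(\alpha)+\eta)\binom{n-1}2$. Take $R$ from Lemma~\ref{lem:reg} and delete the exceptional vertices of (2). With $s=\alpha't/3$, the remaining $3$-graph $R'$ has $t'\ge(1-\eps)t\ge v_0s$ vertices, and
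\[
\delta_1(R')>\phi(\alpha')\frac{t^2}2=\frac32st-s^2\ge\frac32st'-s^2 .
\]
By Theorem~\ref{thm:fracdeg}, $R'$ is not $s$-bounded, and hence neither is $R$. As before, $G$ has a tight cycle longer than $\alpha n$. The case of equality follows from Proposition~\ref{prop:lower}(ii). \qed

\section{The loss of a $(k-2)$-set}\label{sec:loss}

From now on $H$ is an $s$-bounded $k$-graph on a vertex set $V$ of size $n$. We give each vertex mass $1/s$. Thus for $X\subseteq V$ and $L\subseteq V^2$ we write
\[
\|X\|=\frac{|X|}s,\qquad \int_Xf=\frac1s\sum_{a\in X}f(a),\qquad \|L\|=\frac{|L|}{s^2},\qquad \iint_Lf=\frac1{s^2}\sum_{(a,b)\in L}f(a,b),
\]
and we call $\|\cdot\|$ the \emph{measure}. Put $v=\|V\|=n/s$.

\subsection{Colours and weights}
Let $H_1,H_2,\dots$ be the tight components of $H$. A $(k-1)$-set has \emph{colour} $j$ if it lies in an edge of $H_j$, and colour $0$ if it lies in no edge. Each $(k-1)$-set has exactly one colour.

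For $j\ge1$, let $w_j:V\to[0,1]$ be a minimum fractional vertex cover of $H_j$. So $w_j(e):=\sum_{a\in e}w_j(a)\ge1$ for every edge $e$ of $H_j$. By linear programming duality, the total weight of $w_j$ is at most $s$. By complementary slackness, a maximum fractional matching of $H_j$ saturates every vertex of positive weight, so there are at most $ks$ such vertices. Hence
\begin{equation}\label{eq:w}
\int_Vw_j\le1\qquad\text{and}\qquad\|\{a:w_j(a)>0\}\|\le k .
\end{equation}

Fix a $(k-2)$-set $S$. For $j\ge1$ let
\[
N_j(S)=\{a\notin S: S\cup\{a\}\text{ has colour }j\},\qquad L_j(S)=\{(a,b):S\cup\{a,b\}\in H_j\}.
\]
Let $N_0(S)$ consist of all remaining vertices, including those of $S$. The sets $N_j(S)$, $j\ge0$, partition $V$, and those with $j\ge1$ are called the \emph{parts} of $S$. Note that $L_j(S)$ is a symmetric subset of $N_j(S)^2$. When $S$ and $j\ge1$ are fixed, we abbreviate
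\[
N=N_j(S),\quad L=L_j(S),\quad w=w_j,\quad d=\|N\|,\quad \bar w=\int_Nw,\quad r=\max\{0,1-w(S)\}.
\]
We also write $\sigma=\sigma(a,b)=w(a)+w(b)$ and $L(b)=\{a:(a,b)\in L\}$. Every pair in $L$ has $\sigma\ge r$.

Write $x_+=\max\{x,0\}$, and define
\[
g_r(\sigma)=\tfrac16(\sigma-r)_+(\sigma+2r).
\]
This is a convex function of $\sigma\ge0$. It satisfies $0\le g_r(\sigma)\le\sigma/2$ for $0\le\sigma\le2$ and $0\le r\le1$. The \emph{loss of $S$ in colour $j$} is
\[
\ell=\ell_j(S)=d-\iint_L\Big(\frac\sigma2-g_r(\sigma)\Big).
\]
By the symmetry of $L$, and since $\iint_{N^2}\sigma/2=d\bar w$, we have two further expressions:
\begin{align}
\ell&=\int_{b\in N}\Big(1-\int_{L(b)}w\Big)+\iint_Lg_r(\sigma),\label{eq:l1}\\
\ell&=d(1-\bar w)+\iint_{N^2\setminus L}\frac\sigma2+\iint_Lg_r(\sigma)\ \ge\ d(1-\bar w)+\iint_{N^2}g_r(\sigma).\label{eq:l2}
\end{align}
By \eqref{eq:w}, all terms here are nonnegative. Finally, put $\ell_0(S)=\|N_0(S)\|$. The \emph{loss} of $S$ is $\cL(S)=\sum_{j\ge0}\ell_j(S)$.

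\subsection{Counting edges}
The function $g_r$ distributes the excess weight $w_j(e)-1$ of an edge among its $(k-2)$-subsets. The next fact says that it does not distribute too much.

\begin{fact}\label{fact:share}
Let $x_1,\dots,x_k\in[0,1]$ have sum $1+\eta$, where $\eta\ge0$. Put $\varphi(\sigma)=g_{(\sigma-\eta)_+}(\sigma)$. Then $\sum_{a<b}\varphi(x_a+x_b)\le(k-1)\eta/2$.
\end{fact}

\begin{proof}
We have $\varphi(\sigma)=\sigma^2/6$ for $\sigma\le\eta$ and $\varphi(\sigma)=\eta(3\sigma-2\eta)/6$ for $\sigma\ge\eta$. So $\varphi$ is convex, and we may assume that $x$ is a vertex of the polytope $\{x\in[0,1]^k:\sum x_a=1+\eta\}$. Then $x$ has $m\ge1$ entries equal to $1$, at most one further nonzero entry $f\in[0,1)$, and $\eta=m-1+f$.

If $m=1$, the sum is
\[
\varphi(1+f)+(k-2)\big(\varphi(1)+\varphi(f)\big)=\frac f6\big(3+f+(k-2)(3-f)\big)\le\frac{(k-1)f}2 .
\]
If $m=2$, the sum is
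\[
\varphi(2)+2\varphi(1+f)+(k-3)\big(2\varphi(1)+\varphi(f)\big)=\eta+\frac{(k-3)(2+f^2)}6\le\frac{(k-1)\eta}2 .
\]
If $m\ge3$, then $\eta\ge2$, so $\varphi(\sigma)\le\sigma/3$ on $[0,2]$. The sum is then at most $(k-1)(1+\eta)/3\le(k-1)\eta/2$.
\end{proof}

\begin{lemma}\label{lem:count}
We have $(k-1)e(H)\le s^2\sum_S\big(v-\cL(S)\big)$, where the sum is over all $(k-2)$-sets $S$.
\end{lemma}

\begin{proof}
Since the sets $N_j(S)$ partition $V$, the number $s^2(v-\cL(S))$ is the sum of $\sigma-2g_r(\sigma)$ over all edges $S\cup\{a,b\}$, each evaluated with the weights of its own tight component. Fix an edge of weight $1+\eta$. For each pair $\{a,b\}$ in it we have $r=(\sigma-\eta)_+$, and the values of $\sigma$ add up to $(k-1)(1+\eta)$. By Fact~\ref{fact:share}, the edge contributes at least $k-1$ to the right-hand side.
\end{proof}

\subsection{Parts of small loss}
Put $D=k+4/3$. A part is \emph{large} if its measure exceeds $D$, and \emph{small} otherwise.

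\begin{lemma}\label{lem:large}
Fix $S$ and $j\ge1$. Let $\beta$ be the measure of the set of vertices of weight $0$ in $N$, and let $q=\int_{\{a\in N:\,w(a)\ge r\}}w$. Then
\[
\ell\ge\beta(1-q)+\tfrac23q^2\ge\min\{\beta/2,\ 2/3\}.
\]
In particular, a large part has $\ell\ge2/3$.
\end{lemma}

\begin{proof}
We use \eqref{eq:l1}. If $w(b)=0$, then every vertex of $L(b)$ has weight at least $r$, so $1-\int_{L(b)}w\ge1-q$. These vertices $b$ contribute at least $\beta(1-q)$.

Let $X=\{a\in N:w(a)\ge r,\ w(a)>0\}$. For $b\in X$ we have
\[
1-\int_{L(b)}w\ge\int_{a\in X\setminus L(b)}w(a)\ge\frac23\int_{a\in X\setminus L(b)}w(a)w(b).
\]
For $(a,b)\in L\cap X^2$ we have $\sigma\ge2r$, and so
\[
g_r(\sigma)=\frac{\sigma^2+r(\sigma-2r)}6\ge\frac{\sigma^2}6\ge\frac23w(a)w(b).
\]
Together these terms contribute at least $\frac23\iint_{X^2}w(a)w(b)=\frac23q^2$. This proves the first inequality.

If $\beta\le4/3$, minimizing over $q$ gives $\beta(1-q)+\frac23q^2\ge\beta-\frac38\beta^2\ge\beta/2$. The expression is nondecreasing in $\beta$, so it is at least $2/3$ when $\beta\ge4/3$. The last statement follows because $d\le k+\beta$ by \eqref{eq:w}.
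\end{proof}

The next lemma says that a small part of small loss has measure at least about $2$, and that its weight is spread almost evenly.\begin{lemma}\label{lem:core}
There is $K=K(k)\ge2$ such that every small part $N$ has a subset $Q$ with $\|N\setminus Q\|\le K\ell$ for which either $Q=\emptyset$ or
\begin{equation}\label{eq:core}
\|Q\|\ge0.99d,\qquad r\|Q\|\ge1.98,\qquad w\ge0.495r\ \text{ on }Q .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa>0$ be sufficiently small in terms of $k$, and put $K=1/\kappa$. If $\ell\ge\kappa d$, take $Q=\emptyset$. Now suppose that $\ell<\kappa d\le\kappa D$. By \eqref{eq:l2} we have $\bar w>1-\kappa$. By \eqref{eq:l2} and Jensen's inequality,
\[
\ell\ge d^2g_r(2\bar w/d)=\tfrac13(2\bar w-rd)_+(\bar w+rd).
\]
Hence $rd\ge2\bar w-3\ell/\bar w\ge1.99$.

Let $X=\{a\in N:w(a)\ge0.505r\}$. For $a,b\in X$ we have $\sigma-r\ge\sigma/101$, so $g_r(\sigma)\ge\sigma^2/606\ge w(a)w(b)/152$. By \eqref{eq:l2}, $(\int_Xw)^2\le152\ell$, and therefore $\int_Xw\le1/2$.

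Put $Q=\{b\in N:w(b)\ge0.495r\}$. If $b\in N\setminus Q$, then $L(b)\subseteq X$, so $1-\int_{L(b)}w\ge1/2$. By \eqref{eq:l1}, $\|N\setminus Q\|\le2\ell\le2\kappa d$. This gives \eqref{eq:core}.
\end{proof}

For every small part $N_j(S)$ we fix such a set $Q_j(S)$, and we put $Q_j(S)=\emptyset$ if the part is large. The nonempty sets $Q_j(S)$ are the \emph{cores} of $S$. By \eqref{eq:core} and $r\le1$, every core $Q=Q_j(S)$ satisfies
\begin{equation}\label{eq:core2}
1.98\le\|Q\|\le D\qquad\text{and}\qquad w_j\ge\frac{0.98}{\|Q\|}\ \text{ on }Q .
\end{equation}
Moreover, the vertices lying in no core and in no large part of $S$ have measure at most $K\cL(S)$.

\section{Proof of Theorem~\ref{thm:frac}}\label{sec:frac}

We show that almost every $(k-2)$-set has loss at least $2/3$. The method is to compare the cores of two $(k-2)$-sets that differ in one vertex. Fix a $(k-3)$-set $T$, which is empty when $k=3$. Take $c,c'\notin T$, and write
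\[
S=T\cup\{c\},\qquad S'=T\cup\{c'\},\qquad Q_j=Q_j(S),\qquad Q'_j=Q_j(S').
\]

Cores of different colours at $S$ and $S'$ compete for the same $(k-1)$-sets. The following lemma measures the cost of this. Its bound does not depend on the number of cores involved.

\begin{lemma}\label{lem:conflict}
Let $J$ and $J'$ be disjoint nonempty sets of colours, with $Q_i\ne\emptyset$ for $i\in J$ and $Q'_j\ne\emptyset$ for $j\in J'$. Put $U=\bigcup_{i\in J}Q_i$ and $U'=\bigcup_{j\in J'}Q'_j$. Then
\[
\sum_{i\in J}\ell_i(S)+\sum_{j\in J'}\ell_j(S')\ge1.9\,\frac{\|U\cap U'\|^2}{\|U\|\,\|U'\|}.
\]
\end{lemma}

\begin{proof}
For $i\in J$ and $j\in J'$, put $I_{ij}=\|Q_i\cap Q'_j\|$ and $m_{ij}=\max\{\|Q_i\|,\|Q'_j\|\}$. Let $a,b\in Q_i\cap Q'_j$. The pair $(a,b)$ cannot lie in both $L_i(S)$ and $L_j(S')$, since $T\cup\{a,b\}$ would then have two colours. So it appears in the term $\iint_{N^2\setminus L}\sigma/2$ of \eqref{eq:l2}, either for $\ell_i(S)$ or for $\ell_j(S')$. By \eqref{eq:core2}, its value there is at least $0.98/m_{ij}$.

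The sets $Q_i\cap Q'_j$ are pairwise disjoint. By the Cauchy--Schwarz inequality, the left-hand side of the lemma is therefore at least
\[
0.98\sum_{i,j}\frac{I_{ij}^2}{m_{ij}}\ge0.98\,\frac{\|U\cap U'\|^2}{\sum_{i,j}m_{ij}} .
\]
By \eqref{eq:core2} we have $m_{ij}\le\|Q_i\|\|Q'_j\|/1.98$, so $\sum_{i,j}m_{ij}\le\|U\|\|U'\|/1.98$. Finally, $0.98\cdot1.98>1.9$.
\end{proof}

Say that $S$ and $S'$ \emph{agree at} a vertex $b$ if $b\in N_j(S)\cap N_j(S')$ for some $j\ge1$.

\begin{lemma}\label{lem:agree}
There is $C_1=C_1(k)$ such that if $\cL(S)<2/3$ and $\cL(S')<2/3$, then $S$ and $S'$ agree outside a set of measure at most $C_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:large}, all parts of $S$ and $S'$ are small. Call a colour $j$ \emph{common} if both $Q_j$ and $Q'_j$ are nonempty. For a common colour, \eqref{eq:w}, \eqref{eq:l2} and \eqref{eq:core2} give
\[
\ell_j(S)\ge\|N_j(S)\|\int_{Q'_j\setminus N_j(S)}w_j\ge1.98\cdot\frac{0.98}D\,\|Q'_j\setminus N_j(S)\|\ge\frac{\|Q'_j\setminus N_j(S)\|}D .
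\]
Hence $\|Q'_j\setminus Q_j\|\le(D+K)\ell_j(S)$. The same holds with $S$ and $S'$ exchanged.

Let $E$ be the set of vertices that lie in no core of $S$, or in no core of $S'$, or in $Q_j\triangle Q'_j$ for a common colour $j$. Then
\[
\|E\|\le(D+2K)\big(\cL(S)+\cL(S')\big)\le M:=\tfrac43(D+2K).
\]
Let $U$ be the union of the cores of $S$ whose colours are not common, and define $U'$ in the same way for $S'$. A vertex outside $E$ lies either in $Q_j\cap Q'_j$ for a common colour $j$, or in $U\cap U'$. It follows that $U\triangle U'\subseteq E$, and that $S$ and $S'$ agree outside $E\cup(U\cap U')$.

Put $I=\|U\cap U'\|$. If $I>0$, then Lemma~\ref{lem:conflict} gives
\[
\frac43>\cL(S)+\cL(S')\ge1.9\Big(\frac I{I+M}\Big)^2 ,
\]
and so $I\le6M$. We may take $C_1=7M$.
\end{proof}

\begin{lemma}\label{lem:few}
For every $(k-3)$-set $T$, the set $Z=\{c\notin T:\cL(T\cup\{c\})<2/3\}$ has measure at most $C_0:=2C_1+D$.
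\end{lemma}

\begin{proof}
Suppose that $Z\ne\emptyset$. Fix $c_0\in Z$ and put $S_0=T\cup\{c_0\}$. Call $(b,c)\in Z^2$ \emph{good} if $T\cup\{c\}$ agrees with $S_0$ at $b$, and $T\cup\{b\}$ agrees with $S_0$ at $c$. By Lemma~\ref{lem:agree}, the pairs that are not good have measure at most $2C_1\|Z\|$.

If $(b,c)$ is good, then $S_0\cup\{b\}$, $T\cup\{b,c\}$ and $S_0\cup\{c\}$ all have the same nonzero colour. So $b$ and $c$ lie in the same part of $S_0$. All parts of $S_0$ are small, so the good pairs have measure at most $D\|Z\|$. Thus $\|Z\|^2\le(2C_1+D)\|Z\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
By Lemma~\ref{lem:few}, the number of $(k-2)$-sets of loss less than $2/3$ is at most
\[
\frac{C_0s}{k-2}\binom n{k-3}=\frac{C_0s}{n-k+3}\binom n{k-2}\le\frac{kC_0s}{n}\binom n{k-2}.
\]
All losses are nonnegative, so Lemma~\ref{lem:count} gives
\[
(k-1)e(H)\le s^2\binom n{k-2}\Big(v-\frac23+\frac{kC_0s}n\Big).
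\]
Since $v=n/s$, this is the theorem with $C=kC_0$.
\end{proof}

\section{The minimum degree condition: a proof of Theorem~\ref{thm:fracdeg}}\label{sec:fracdeg}

Here $k=3$ and $D=13/3$, and we write $c$ for the set $\{c\}$. By Lemma~\ref{lem:few}, the vertices of loss less than $2/3$ have bounded measure. To remove the error term of Theorem~\ref{thm:frac}, we show that such a vertex cannot have large degree unless other vertices have much larger loss.

Let $v\ge v_0$, where $v_0$ is a sufficiently large constant. Suppose for a contradiction that $\delta_1(H)>\frac32sn-s^2$. This means that
\begin{equation}\label{eq:deg}
\sum_{j\ge1}\|L_j(c)\|>3v-2\qquad\text{for every }c\in V .
\end{equation}
It also gives $2e(H)>s^3(v^2-\frac23v)$, so Lemma~\ref{lem:count} shows that $\int_V\cL<\frac23v$. Hence there is a vertex $c$ with $\cL(c)<2/3$, which we now fix. By Lemma~\ref{lem:few} we also have
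\begin{equation}\label{eq:surplus}
\int_V\Big(\cL-\frac23\Big)_+\le\int_V\Big(\frac23-\cL\Big)_+\le C_0 .
\end{equation}

\smallskip\noindent
\textbf{The cores of $c$.}
Put $d_j=\|N_j(c)\|$ for $j\ge1$. By Lemma~\ref{lem:large} and \eqref{eq:w}, we have $d_j\le D$ and $d_j\le3+2\ell_j(c)$. So
\[
\sum_jd_j(d_j-3)_+\le2D\cL(c)<6 .
\]
Since $\sum_jd_j\le v$ and $\|L_j(c)\|\le d_j^2$, inequality \eqref{eq:deg} gives $\sum_jd_j(3-d_j)<2$. Therefore $\sum_jd_j(3-d_j)_+<8$. In particular, the parts with $d_j<2.5$ have total measure at most $16$.

Let $J'$ be the set of colours with $d_j\ge2.5$ and $Q_j(c)\ne\emptyset$, and put $U'=\bigcup_{j\in J'}Q_j(c)$. Then
\begin{equation}\label{eq:U}
\|V\setminus U'\|\le16+K\qquad\text{and}\qquad|J'|\le v/2.5 .
\end{equation}

We claim that if $j\in J'$ and $w_j(b)=0$, then $Q_j(b)=\emptyset$. Suppose not. The value of $r$ at $b$ is $1$, so \eqref{eq:core} gives $w_j\ge0.495$ on $Q_j(b)$ and $\|Q_j(b)\|\ge1.98$. Thus $\int_{Q_j(b)}w_j\ge0.98$, and $\|Q_j(b)\|<2.03$ by \eqref{eq:w}. On the other hand, $\|Q_j(c)\|\ge0.99\cdot2.5=2.475$. By \eqref{eq:core2},
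\[
\int_{Q_j(c)\setminus Q_j(b)}w_j\ge0.98\Big(1-\frac{2.03}{2.475}\Big)>0.17 .
\]
So $\int_Vw_j>1$, which contradicts \eqref{eq:w}. The claim follows.

\smallskip\noindent
\textbf{Most vertices have a very large part.}
Call a vertex $b$ \emph{typical} if $\cL(b)\le2/3+0.01$ and $w_j(b)>0$ for at most $120$ colours $j\in J'$. By \eqref{eq:surplus}, the first condition fails on a set of measure at most $100C_0\le0.01v$. By \eqref{eq:w} and \eqref{eq:U}, the second fails on a set of measure at most $3|J'|/120\le0.01v$. So the typical vertices have measure at least $0.98v$.

Let $b$ be typical, and let $W$ be the set of vertices lying in no large part of $b$. Let $J$ be the set of colours $i\notin J'$ with $Q_i(b)\ne\emptyset$, and put $U=\bigcup_{i\in J}Q_i(b)\subseteq W$. By the claim, at most $120$ cores of $b$ have their colour in $J'$. Hence $\|W\setminus U\|\le K+120D$. Together with \eqref{eq:U}, this gives
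\[
\|U\cap U'\|\ge\|W\|-C_2,\qquad\text{where }C_2=2K+120D+16 .
\]
If $\|W\|>2C_2$, then Lemma~\ref{lem:conflict}, applied to $b$ and $c$, gives
\begin{equation}\label{eq:W}
\sum_{i\in J}\ell_i(b)+\frac23\ge1.9\,\frac{(\|W\|-C_2)^2}{\|W\|\,v}\ge1.9\,\frac{\|W\|-2C_2}{v}.
\end{equation}
The inequality between the outer terms is trivial if $\|W\|\le2C_2$.

The left-hand side of \eqref{eq:W} is at most $4/3+0.01$, so $W\ne V$. Thus $b$ has a large part. By Lemma~\ref{lem:large} the loss in this part is at least $2/3$. So it is the only large part of $b$, and $\sum_{i\in J}\ell_i(b)\le0.01$. Now \eqref{eq:W} gives $\|W\|\le0.36v$. We have shown that every typical vertex $b$ has a colour $j(b)\ge1$ with
\[
\|N_{j(b)}(b)\|\ge0.64v .
\]

\smallskip\noindent
\textbf{One colour has too much loss.}
Let $A$ be the set of ordered pairs $(a,b)$ of typical vertices with $a\in N_{j(b)}(b)$. Then $\|A\|\ge0.98\cdot0.62v^2\ge0.6v^2$. So the pairs $(a,b)\in A$ with $(b,a)\in A$ have measure at least $0.2v^2$. For every such pair, $j(a)$ and $j(b)$ both equal the colour of $\{a,b\}$. Hence there is a colour $j$ such that the typical vertices $a$ with $j(a)=j$ have measure at least $0.2v$. Let $B$ be the set of those among them with $w_j(a)=0$. By \eqref{eq:w}, $\|B\|\ge0.1v$.

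Put $X=\{x:w_j(x)=1\}$, and apply Lemma~\ref{lem:large} to a vertex $a\in B$ in colour $j$. Here
\[
r=1,\qquad q=\|N_j(a)\cap X\|,\qquad\beta\ge0.64v-3\ge2,\qquad\ell\le1 .
\]
It follows that $\|N_j(a)\cap X\|\ge1/2$. Therefore $1/2\le\|X\|\le1$, and
\begin{equation}\label{eq:X}
\int_{x\in X}\|N_j(x)\|\ge\int_{a\in B}\|N_j(a)\cap X\|\ge\frac v{20}.
\end{equation}

Now take $x\in X$, and use the abbreviations of Section~\ref{sec:loss} for $S=\{x\}$ and colour $j$. We have $r=0$, so $g_r(\sigma)=\sigma^2/6\ge(w(a)^2+w(b)^2)/6$. By \eqref{eq:l2},
\[
\ell_j(x)\ge d(1-\bar w)+\frac d3\int_Nw^2\ge\frac d3\Big(1-\int_Nw(1-w)\Big)\ge\frac d3\Big(1-\int_{V\setminus X}w\Big)\ge\frac d3\|X\|\ge\frac d6 .
\]
With \eqref{eq:X}, this gives $\int_X(\cL-\frac23)\ge v/120-1>C_0$. This contradicts \eqref{eq:surplus} and completes the proof of Theorem~\ref{thm:fracdeg}. \qed

\begin{thebibliography}{99}

\bibitem{ABCM} P.~Allen, J.~B\"ottcher, O.~Cooley and R.~Mycroft, Tight cycles and regular slices in dense hypergraphs, \emph{J. Combin. Theory Ser. A} 149 (2017), 30--100.

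\bibitem{CSW} C.~Chi, S.~Sun and Y.~Wang, A proof of the Erd\H{o}s Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d. nonnegative random variables, arXiv:2610.16203.

\bibitem{Di} G.~A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{Er} P.~Erd\H{o}s, A problem on independent $r$-tuples, \emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965), 93--95.

\bibitem{EG} P.~Erd\H{o}s and T.~Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{Fi} R.~A. Fisher, An examination of the different possible solutions of a problem in incomplete blocks, \emph{Ann. Eugenics} 10 (1940), 52--75.

\bibitem{Fr} P.~Frankl, Improved bounds for Erd\H{o}s' Matching Conjecture, \emph{J. Combin. Theory Ser. A} 120 (2013), 1068--1072.

\bibitem{GHSW} L.~Gan, J.~Han, L.~Sun and G.~Wang, Large $Y_{k,b}$-tilings and Hamilton $\ell$-cycles in $k$-uniform hypergraphs, arXiv:2109.00722.

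\bibitem{GKL} E.~Gy\H{o}ri, G.~Y. Katona and N.~Lemons, Hypergraph extensions of the Erd\H{o}s--Gallai theorem, \emph{European J. Combin.} 58 (2016), 238--246.

\bibitem{HSW} J.~Han, L.~Sun and G.~Wang, Large $Y_{3,2}$-tilings in $3$-uniform hypergraphs, arXiv:2304.02432.

\bibitem{HZ} J.~Han and Y.~Zhao, Forbidding Hamilton cycles in uniform hypergraphs, \emph{J. Combin. Theory Ser. A} 143 (2016), 107--115.

\bibitem{LS} R.~Lang and N.~Sanhueza-Matamala, Minimum degree conditions for tight Hamilton cycles, \emph{J. London Math. Soc.} 105 (2022), 2249--2323.

\bibitem{LSV} R.~Lang, M.~Schacht and J.~Volec, Tight Hamiltonicity from dense links of triples, arXiv:2403.14518.

\bibitem{LWZZ} H.~Lin, G.~Wang, J.~Zhang and W.~Zhou, Large tight components and Dirac thresholds for tight Hamilton cycles, arXiv:2610.38560.

\bibitem{Lu} T.~{\L}uczak, $R(C_n,C_n,C_n)\le(4+o(1))n$, \emph{J. Combin. Theory Ser. B} 75 (1999), 174--187.

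\bibitem{RRRSS} C.~Reiher, V.~R\"odl, A.~Ruci\'nski, M.~Schacht and E.~Szemer\'edi, Minimum vertex degree condition for tight Hamiltonian cycles in $3$-uniform hypergraphs, \emph{Proc. London Math. Soc.} 119 (2019), 409--439.

\end{thebibliography}

\end{document}
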